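\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\alg}{\mathfrak A}
\newcommand{\id}{\mathfrak I}
\newcommand{\AP}{C_{\mathrm{AP}}(\R)}
\newcommand{\UC}{C_{\mathrm{ub}}(\R)}
\newcommand{\rb}{\R_{\mathrm{Bohr}}}
\newcommand{\Hil}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\spec}{spec}
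\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ex}{ex}

\title{Path Regularity and the Configuration Space\\ of Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restricted to the line of homogeneous isotropic connections, the parallel transports of loop quantum gravity generate a $C^*$-algebra of functions on $\R$. Its spectrum is the cosmological quantum configuration space. Fleischhack computed this algebra for piecewise analytic paths. We compute it for piecewise $C^{1,\alpha}$ paths, for every $0\le\alpha\le1$. It is the sum of the almost periodic functions and of those bounded uniformly continuous functions $f$ for which each set $\{|f|>\eps\}$ meets only $O(N^{2-2\alpha})$ unit intervals in $[-N,N]$.

Thus the known space $\R\sqcup\rb$ occurs precisely for $\alpha=1$, and then also for smooth paths. For $\alpha\le\frac12$, in particular for $C^1$ paths, the space is the Samuel compactification of $\R$. The exponents in between give a continuum of different compactifications. The same holds for the spherical and the hyperbolic model.
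\end{abstract}

\section{Introduction}

To regard states of loop quantum cosmology as symmetric states of loop quantum gravity \cite{BK}, one wants the inclusion $\sigma$ of the symmetric connections into all connections to survive quantization. For the Bohr compactification $\rb$, the traditional configuration space of the isotropic model, it does not \cite{BF}. Fleischhack \cite{F} showed that there is exactly one remedy: the cosmological algebra has to be the $C^*$-algebra generated by the restrictions along $\sigma$ of the functions of the full theory. For the flat isotropic model and piecewise analytic paths, he found this algebra to be
\begin{equation}\label{eq:F}
\AP+C_0(\R),
\end{equation}
the almost periodic functions plus the continuous functions vanishing at infinity. Its spectrum is $\R\sqcup\rb$. The underlying asymptotics was also studied by Brunnemann and Koslowski \cite{BrK}, and later work on embeddings and on uniqueness of measures builds on this space \cite{E,H,EHT}.

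Analyticity is a technical convenience \cite{Fkin}. The full theory has been set up for smooth and for $C^k$ paths as well \cite{BS,Fhyph}, and these categories appear in the tables of \cite{F}. To our knowledge, their cosmological algebras have not been computed. This leaves two questions:
\begin{itemize}
\item How much regularity of the paths is needed for \eqref{eq:F}?
\item What is the configuration space when there is less?
\end{itemize}
We answer both on the whole H\"older scale, endpoints included. Let $\alg_\alpha$ be the algebra for piecewise $C^{1,\alpha}$ paths. Let $\id_d$ consist of the bounded uniformly continuous $f$ such that, for every $\eps>0$, the set $\{|f|>\eps\}$ meets $O(N^d)$ unit intervals in $[-N,N]$. Our main result, Theorem~\ref{thm:main}, is
\[
\alg_\alpha=\AP+\id_{2-2\alpha}\qquad(0\le\alpha\le1).
\]
For the spectra, this means:
\begin{center}
\begin{tabular}{l|l}
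paths & configuration space\\ \hline
analytic, smooth, $C^k$ with $k\ge2$, $C^{1,1}$ & $\R\sqcup\rb$\\
$C^{1,\alpha}$ with $\frac12<\alpha<1$ & a different compactification for each $\alpha$\\
$C^{1,\alpha}$ with $\alpha\le\frac12$, $C^1$, rectifiable & Samuel compactification of $\R$
\end{tabular}
\end{center}
The first line is what \cite{F} and the adiabatic theorem \cite{Kato} lead one to expect. The main work goes into the other two. There we have to build a path of exactly the given regularity whose parallel transport distinguishes an arbitrary set of frequencies of the critical size.

\medskip\noindent We proceed as follows.
\begin{itemize}
\item Section~\ref{s:alg} introduces the algebras.
\item Section~\ref{s:gen} proves the inclusion ``$\subseteq$''. We estimate the parallel transport for imaginary connection parameter, where it becomes the hyperbolic development used by Hambly, Lyons and Xu \cite{HL,LX}, and return to the real axis with Poisson's formula.
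\item Section~\ref{s:flat} constructs trigonometric polynomials with a prescribed pattern of large and small coefficients, a supremum norm of optimal order, and cancellation on all scales. Random signs would lose a factor $\sqrt{\log N}$ and miss the critical size. For linear problems this factor was removed by de Leeuw, Kahane and Katznelson \cite{dLKK} and by Spencer \cite{Sp}. We have to control quadratic expressions as well. To do so, we combine repeated truncation, as in \cite{dLKK}, with local repairs in the spirit of \cite{MT}.
\item Section~\ref{s:spec} turns these polynomials into planar paths and proves ``$\supseteq$''. The nonlinear terms are handled by a basic estimate from rough path theory \cite{Ly,Da}.
\item Section~\ref{s:conf} describes the spectra, their embeddings and invariant measures. It also confirms the expectation of \cite{F} that spatial curvature makes no difference.
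\end{itemize}

\section{Restriction Algebras}\label{s:alg}

\subsection{Notations}

Let $\tau=(\tau_1,\tau_2,\tau_3)$ be the Pauli matrices and $A_*=-i(\tau_1\dd x+\tau_2\dd y+\tau_3\dd z)$. The homogeneous isotropic connections are $\sigma(c)=cA_*$ with $c\in\R$. Paths $\gamma:[0,L]\to\R^3$ are parametrized by arclength. We write $v=\dot\gamma$ and $V=v\cdot\tau$. The parallel transport of $cA_*$ along $\gamma$ is $h_\gamma(c)=g_c(L)\in SU(2)$, where
\begin{equation}\label{eq:ode}
\dot g_c=icVg_c,\qquad g_c(0)=\mathbf 1 .
\end{equation}

\begin{notation}
For $0\le\alpha\le1$, a path is $C^{1,\alpha}$ iff $v$ is H\"older continuous with exponent $\alpha$ (continuous, if $\alpha=0$). Further,
\begin{itemize}
\item $\alg_\alpha$ is the $C^*$-algebra generated by the matrix entries of $h_\gamma$ for all $C^{1,\alpha}$ paths $\gamma$;
\item $\UC$ is the $C^*$-algebra of bounded uniformly continuous functions on $\R$.
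\end{itemize}
\end{notation}
Parallel transports multiply under concatenation, so piecewise $C^{1,\alpha}$ paths give the same algebra.

\subsection{Thin Sets}

\begin{definition}
Let $d\ge0$. A subset of $\R$ is \textbf{$d$-thin} iff it meets only $O(N^d)$ of the intervals $[j,j+1]$ with $j\in\Z$, $|j|\le N$, as $N\to\infty$. We put
\[
\id_d=\{f\in\UC:\ \{|f|>\eps\}\text{ is $d$-thin for every }\eps>0\}.
\]
\end{definition}
So $\id_0=C_0(\R)$, and $\id_d=\UC$ for $d\ge1$.

\begin{lemma}\label{l:ideal}
$\id_d$ is a closed ideal in $\UC$, and $\AP+\id_d$ is a $C^*$-algebra. The sum is direct for $d<1$, and it increases strictly with $d\in[0,1]$.
\end{lemma}
\begin{proof}
Finite unions of $d$-thin sets are $d$-thin, so $\id_d$ is a closed ideal. The sum of a closed ideal and a $C^*$-subalgebra is a $C^*$-subalgebra. If $d<1$ and $f\in\id_d$, then $|f|^2$ has mean value zero, which for almost periodic $f$ forces $f=0$. For $d<d'<1$, a sum of identical narrow bumps at the points $j^{1/d'}$, $j\in\N$, lies in $\id_{d'}\setminus\id_d$. By directness, it is not in $\AP+\id_d$.
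\end{proof}

\subsection{First Properties}

\begin{lemma}\label{l:first}
We have $\AP+C_0(\R)\subseteq\alg_\alpha\subseteq\UC$. Moreover, $\alg_\alpha$ is invariant under translations and under $c\mapsto-c$.
\end{lemma}
\begin{proof}
The first inclusion holds because analytic paths already generate \eqref{eq:F}, see \cite[Section 4]{F}. The second follows from $\|h_\gamma(c)-h_\gamma(c')\|\le L|c-c'|$, which is valid for all rectifiable paths. Clearly $h_\gamma(-c)=h_{-\gamma}(c)$. Finally, $h_\gamma(c+c_0)=h_\gamma(c_0)h_{\gamma'}(c)$, where $\dot\gamma'\cdot\tau=g_{c_0}^{-1}Vg_{c_0}$. As $g_{c_0}$ is Lipschitz, $\gamma'$ is $C^{1,\alpha}$ if $\gamma$ is.
\end{proof}

\section{General Paths}\label{s:gen}

Fix a $C^{1,\alpha}$ path with $\frac12<\alpha\le1$. In this section, constants may depend on the path. Let $e_0$ and $e_L$ be unit eigenvectors of $V(0)$ and $V(L)$ for the eigenvalue $-1$. For complex $z$, put
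\[
a(z)=e^{izL}\langle e_L,g_z(L)e_0\rangle ,
\]
with the scalar product linear in the second entry. This function is entire. The vector $\psi=e^{izt}g_z(t)e_0$ solves $\dot\psi=iz(\mathbf1+V)\psi$, and $\mathbf 1+V\ge0$. Hence $|a(z)|\le1$ for $\im z\ge0$.

\subsection{Imaginary Parameter}

\begin{lemma}\label{l:imag}
We have $1-|a(iy)|\le Cy^{1-2\alpha}$ for large $y>0$.
\end{lemma}
\begin{proof}
Let $z=iy$ and $u=-v$, and consider the unit vector $n=\langle\psi,\tau\psi\rangle/|\psi|^2\in\R^3$. The equation for $\psi$ gives
\[
\dot n=2y\,\bigl(u-(u\cdot n)n\bigr),\qquad n(0)=u(0),\qquad \frac{\dd}{\dd t}\log|\psi|=-\frac y2\,|n-u|^2 .
\]
On intervals of length $1/y$, the oscillation of $u$ is at most $\eta=Cy^{-\alpha}$. Let $y$ be so large that $\eta\le\frac1{10}$.

Suppose that $|n(s)-u(s)|\le5\eta$, and put $\rho(t)=|n(t)-u(s)|$ on $[s,s+1/y]\cap[0,L]$. Let $\perp$ denote the component orthogonal to $n(t)$. As long as $\rho\le\sqrt2$, we have $\rho/\sqrt2\le|u(s)^\perp|\le\rho$, and so
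\[
\rho\dot\rho=-2y\,u(t)^\perp\cdot u(s)^\perp\le-y\rho^2+2y\eta\rho .
\]
Therefore $\rho(t)\le5\eta e^{-y(t-s)}+2\eta$ on the whole interval. This gives $|n-u|\le8\eta$ there, and $|n-u|\le5\eta$ at $s+1/y$. By induction, $|n-u|\le8\eta$ on $[0,L]$. The claim follows from
\[
|a(iy)|=\Bigl(1-\tfrac14|n(L)-u(L)|^2\Bigr)^{1/2}\exp\Bigl(-\frac y2\int_0^L|n-u|^2\Bigr).\qedhere
\]
\end{proof}

\subsection{Real Parameter}

\begin{proposition}\label{p:upper}
There is a periodic continuous function $h^\infty:\R\to SU(2)$, with $h^\infty(c)e_0\in\C e_L$ for all $c$, such that
\[
\int_{-N}^N\|h_\gamma(c)-h^\infty(c)\|^2\,\dd c\le CN^{2-2\alpha}\qquad(N\ge1).
\]
The entries of $h_\gamma-h^\infty$ lie in $\id_{2-2\alpha}$.
\end{proposition}
\begin{proof}
The Schwarz--Pick lemma and Lemma~\ref{l:imag} give $|a'(iy)|\le(1-|a(iy)|^2)/2y\le Cy^{-2\alpha}$. So $a(iy)$ converges to some $\lambda$ with $|\lambda|=1$, and $|a(iy)-\lambda|\le Cy^{1-2\alpha}$. The function $\re(1-\bar\lambda a)$ is bounded, nonnegative and harmonic in the upper half-plane. Poisson's formula at $iN$ yields
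\[
\int_{-N}^N\re(1-\bar\lambda a(c))\,\dd c\le2\pi N\re(1-\bar\lambda a(iN))\le CN^{2-2\alpha}.
\]
Let $h^\infty(c)$ be the element of $SU(2)$ that maps $e_0$ to $\lambda e^{-icL}e_L$. The difference of two elements of $SU(2)$ is a multiple of a unitary matrix. Hence
\[
\|h_\gamma(c)-h^\infty(c)\|^2=|h_\gamma(c)e_0-h^\infty(c)e_0|^2=2\re(1-\bar\lambda a(c)),
\]
and the estimate follows. Since $h_\gamma-h^\infty$ is Lipschitz, each unit interval in which its norm exceeds $\eps$ somewhere contributes a fixed positive amount to the integral. This gives the last claim.
\end{proof}

\section{Flat Polynomials}\label{s:flat}

\subsection{Statement}

From now on, $\delta=\frac1{100}$. The letters $I$, $J$, $\beta$ denote intervals of integers. We write $[M]=\{0,\dots,M-1\}$ and $\T=\R/2\pi\Z$, and $\T_M\subset\T$ is the subgroup of order $M$. For sequences $x$ and $m$, put
\[
D_J(x)=\sup_{t\in\T}\Bigl|\sum_{k\in J}x_ke^{ikt}\Bigr|+\sup_{\nu\ge1}\frac1\nu\Bigl|\sum_{k,\,k+\nu\in J}x_{k+\nu}\bar x_k\Bigr|,
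\qquad
\Hil m(k_0)=\sum_{k\ne k_0}\frac{m_k}{k-k_0}.
\]

\begin{proposition}\label{p:flat}
There is an absolute constant $C$, and for each $d\in(0,1]$ a number $M_0$, with the following property. Let $M\ge M_0$ be a power of two and $M^d\le n\le M$. Let $S\subseteq[M]$ with $|S|\le n$, and $E\subseteq S\cap(16\Z+2)$. Then there is $x\in\C^{[M]}$ with $\|x\|_\infty\le C$ such that:
\begin{enumerate}
\item $|\sum_kx_ke^{ikt}|\le C\sqrt n$ for all $t\in\T_M$.
\item $\max(|x_k|,|x_{k+2}|)\ge\frac34$ for $k\in E$, and $|x_k|\le\frac14$ for even $k\notin E\cup(E+2)$.
\item $D_J(x)\le CR^{1/2+\delta}$ whenever $k_0\in S$, $R\ge1$ and $J\subseteq[M]\cap[k_0-R,k_0+R]$.
\item $|\Hil(|x|^2)(k_0)|\le C$ for $k_0\in S\cap[M/8,7M/8]$.
\end{enumerate}
\end{proposition}

The proof fills this section. We start with random phases and alternate two corrections. One cuts off the peaks of the polynomial. The other replaces atypical blocks of coefficients by fixed good ones, on longer and longer scales. Both are Lipschitz in the random input and respect its symmetries. By concentration of measure, each round then creates much smaller defects than it removes.

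\subsection{Tools}

A \emph{profile} is a nonnegative sequence $m$, and we put
\[
\Delta_J(x,m)=D_J(x)+\Bigl|\sum_{k\in J}(|x_k|^2-m_k)\Bigr| .
\]
A \emph{rotation} is a map $x_k\mapsto e^{i(\vartheta+k\varphi)}x_k$. Rotations do not change $\Delta_J$. We evaluate $\Delta_J$ only on sequences and profiles bounded by an absolute constant. For these, and for adjacent intervals $J$ and $J'$,
\begin{gather}
\Delta_J\le C|J|,\qquad \Delta_{J\cup J'}\le\Delta_J+\Delta_{J'}+C,\label{eq:D1}\\
|\Delta_J(x,m)-\Delta_J(x',m')|\le C|J|^{1/2}\|x-x'\|_{\ell^2(J)}+|J|\,\|m-m'\|_\infty.\label{eq:D2}
\end{gather}
The next two lemmata are proved in the appendix.

\begin{lemma}\label{l:major}
For every $u\in\R^{[M]}$ there is a profile $w\ge|u|$ on $[M]$ with $\|w\|_\infty\le C\|u\|_\infty$, $\|w\|_1\le C\|u\|_1$, and $|\Hil w|\le C(\|u\|_\infty+\|u\|_1/M)$ on $[M/8,7M/8]$.
\end{lemma}

\begin{lemma}\label{l:ref}
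Let $\kappa>0$. For every profile $m$ on $[M]$ there is a sequence $r$ with $|r_k|^2=m_k$ and $\Delta_J(r,m)\le C|J|^{1/2+\kappa}$ for all $J\subseteq[M]$. Here $C$ depends only on $\kappa$ and on a bound for $m$.
\end{lemma}

Our probability space $\Omega$ is a finite product of circles, with Haar measure and the Euclidean product metric.

\begin{lemma}\label{l:conc}
Let $p\ge2$. Let $F:\Omega\to\C$ and $z:\Omega\to\C^{[M]}$ be $\Lambda$-Lipschitz, the latter for the $\ell^2$-norm, with $\EE z=0$. Then
\begin{gather*}
\|F-\EE F\|_{L^p}\le C\sqrt p\,\bigl\||\nabla F|\bigr\|_{L^p},\qquad \PP(|F-\EE F|>s\Lambda)\le Ce^{-s^2/C},\\
\Bigl\|\sum_kz_ke^{ikt}\Bigr\|_{L^p}\le C\sqrt p\,\Lambda\,\bigl\||\supp z|^{1/2}\bigr\|_{L^p}.
\end{gather*}
\end{lemma}
\begin{proof}
For the standard Gaussian measure in any dimension, the first estimate is the Maurey--Pisier inequality \cite[Theorem 2.2]{Pi}. It passes to $\Omega$, since Haar measure on $\T$ is a Lipschitz image of the Gaussian measure on $\R$. The second estimate follows by optimizing $p$. For the third, recall that $\nabla z_k=0$ almost everywhere on $\{z_k=0\}$. So the gradient of the sum is at most $C\Lambda|\supp z|^{1/2}$ almost everywhere.
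\end{proof}

\subsection{Construction}

\paragraph{Scales.}
Let $Q=10^4$, $\kappa=\delta/2Q$ and $\ell_j=\ell_0^{Q^j}$ for $j\ge0$. Here $\ell_0$ is a sufficiently large power of two, chosen once and for all. Until Subsection~\ref{ss:final}, constants $C$ do not depend on $\ell_0$. It is convenient to put $\ell_{-1}=\ell_0$. Let $j_*$ be the least $j\ge2$ with $\ell_{j-2}\ge(\log M)^Q$. Then $\ell_{j_*}$ is bounded by a power of $\log M$, so $\ell_{j_*}^{22}\le n$ if $M_0$ is large.

For $0\le j\le j_*$, the \emph{$j$-blocks} are the intervals $[i\ell_j,(i+1)\ell_j)\subseteq[M]$, $i\in\Z$. The \emph{sub-blocks} of a $j$-block are the $(j-1)$-blocks inside it. For $j\ge1$, a $j$-block is \emph{active} iff its distance to $S$ is at most $\ell_{j+1}^2$. The active $j$-blocks cover at most $3n\ell_{j+1}^2$ points.

\paragraph{Random input.}
The coordinates of $\Omega$ are unimodular numbers $\zeta^j_k$ for $0\le j\le j_*$ and $k\in[M]$, and angles $\vartheta_I,\varphi_I$ for every $j$-block $I$ with $j\ge1$.

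For $x\in\C^{[M]}$, let $\check x(t)=n^{-1/2}\sum_kx_ke^{ikt}$, $t\in\T_M$. The map $x\mapsto\check x$ is bijective, and the average of $|\check x|^2$ is $\|x\|_2^2/n$. For $K>0$, the maps $\cl_K(z)=z\min(1,K/|z|)$ and $\ex_K(z)=z-\cl_K(z)$ are $1$-Lipschitz on $\C$. We apply them pointwise. Let $K_{j+1}=K_j+1/\ell_j$, with a constant $K_0$ to be chosen depending on $\ell_0$.

At stage $j$ we define a deterministic profile $m^j$, random sequences $y^j$ and $x^j$ (before and after repair), and for each $j$-block $I$ a random curve $\Gamma_I:[0,1]\to\C^I$ starting at $x^j|_I$. We shall always have
\begin{equation}\label{eq:mean}
\EE|y^j_k|^2=m^j_k .
\end{equation}

\paragraph{Stage $0$.}
Apply Lemma~\ref{l:major} to the indicator function $u$ of $E\cup(E+2)$. For every even $k$, move the surplus $w_k-u_k$ from $k$ to $k+1$. This changes $\Hil w$ by a bounded amount. The resulting profile $m^0$ equals $u$ at even $k$, and
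\[
\|m^0\|_\infty\le C,\qquad\|m^0\|_1\le Cn,\qquad|\Hil m^0|\le C\ \text{ on }[M/8,7M/8].
\]
Put $y^0=x^0=\sqrt{m^0}\,\zeta^0$, and let the curves $\Gamma_I$ be constant.

\paragraph{Cutting the peaks.}
Given stage $j$, define $e^j$ by $\check e^j=\ex_{K_j}(\check y^j)$, and let $\eta=\ell_{j+1}^{-4}$. Put
\[
u_k=\EE|x^j_k-\cl_\eta(e^j_k)|^2-m^j_k ,
\]
and let $w^{j+1}\ge|u|$ be given by Lemma~\ref{l:major}. We set
\[
m^{j+1}=m^j+w^{j+1},\qquad v^{j+1}=-\cl_\eta(e^j)+\sqrt{w^{j+1}-u}\;\zeta^{j+1},\qquad y^{j+1}=x^j+v^{j+1}.
\]
Then \eqref{eq:mean} holds for $j+1$, as $\zeta^{j+1}$ has not been used before.

\paragraph{Repairing the blocks.}
Let $j\ge1$, and suppose that $y^j$ and $m^j$ are defined. Let $r^j$ be given by Lemma~\ref{l:ref} for $m^j$. For a $j$-block $I$ with first element $k_I$, put
\[
\rho_I=\bigl(e^{i(\vartheta_I+(k-k_I)\varphi_I)}r^j_k\bigr)_{k\in I}.
\]
We define a curve $\tilde\Gamma_I$ from $y^j|_I$ to $\rho_I$. It changes one sub-block $\beta$ at a time, from left to right, and spends equal time on each.
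\begin{itemize}
\item In the first half of this time, the entries on $\beta$ run through $\Gamma_\beta(s)+(1-s)v^j|_\beta$, $0\le s\le1$.
\item In the second half, they move from $\Gamma_\beta(1)$ to $\rho_I|_\beta$. They do so one entry after the other, from left to right, along straight lines and in equal times.
\end{itemize}
How far we follow this curve depends on the score
\[
\chi_I=\max_{J\subseteq I}\frac{\Delta_J(y^j,m^j)}{T_j(J)},\qquad T_j(J)=\ell_{j-1}^\delta\,(|J|+\ell_{j-1})^{1/2}.
\]
Let $s_I=\min(1,(\chi_I-1)_+)$ if $I$ is active, and $s_I=0$ otherwise. Put
\[
\Gamma_I(s)=\tilde\Gamma_I(\max(s,s_I)),\qquad x^j|_I=\Gamma_I(0).
\]
Note that $\Gamma_I(1)=\rho_I$. We call $I$ \emph{altered} iff $s_I>0$. Let $B_j$ be the union of the altered $j$-blocks, and $B_0=\varnothing$. Off $B_j$ we have $x^j=y^j$.

\paragraph{Symmetry.}
Let $(\vartheta,\varphi)\in\T\times\T_M$ act on $\Omega$ by rotating every $\zeta^j$ and by adding $(\vartheta+k_I\varphi,\varphi)$ to $(\vartheta_I,\varphi_I)$. This preserves the measure. By induction, the scores are invariant, and all random sequences and curves above undergo the same rotation. Consequently,
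\begin{equation}\label{eq:sym}
\EE x^j=\EE y^j=\EE\ex_\eta(e^j)=0,\qquad\EE\,y^j_{k+\nu}\bar y^j_k=0\quad(\nu\ge1).
\end{equation}

\subsection{Deterministic Estimates}

We shall prove the following for $j\ge1$:
\begin{equation}\tag{A$_j$}
\|w^j\|_\infty,\ \ \frac{\|w^j\|_1}n,\ \ \sup_{[M/8,7M/8]}|\Hil w^j|\ \le\ \ell_j^{-3},\qquad\|v^j\|_\infty\le\ell_j^{-3/2}.
\end{equation}

\begin{lemma}\label{l:det}
Assume $(\mathrm A_i)$ for $1\le i\le j$.
\begin{enumerate}
\item The sequences $x^j$, $y^j$ and all values of the curves of stage $j$ are bounded by $C$. They satisfy assertion 2 of Proposition~\ref{p:flat} on their domains.
\item As functions on $\Omega$, $y^j$ is $\ell_j^{\delta/10}$-Lipschitz and $x^j$ is $\ell_j^3$-Lipschitz.
\item Let $j\ge1$, let $I$ be an active $j$-block, and let $z$ be a value of $\Gamma_I$. Then there is a sub-block $\beta$ such that, for all $J\subseteq I$,
\[
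\Delta_J(z,m^j)\le CT_j(J)+\Delta_{J\cap\beta}(z,m^j)\le C\ell_{j-1}^\delta\ell_j^{1/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\epsilon_j=\sum_{1\le i\le j}\ell_i^{-3/2}$. By induction, every value $z$ in question satisfies $|z_k|\le(m^j_k)^{1/2}+\epsilon_j$, and $\max(|z_k|,|z_{k+2}|)\ge1-\epsilon_j$ for $k\in E$. Indeed, the first kind of move adds at most $\ell_j^{-3/2}$ to a value of $\Gamma_\beta$. In the second kind, only one entry is in motion, and the others have modulus $(m^{j-1}_k)^{1/2}$ or $(m^j_k)^{1/2}$. Note here that $k$ and $k+2$ lie in the same $0$-block. It remains to use $0\le m^j-m^0\le\epsilon_j^2$.

2. We show in addition that the curves of stage $j$ have speed at most $\ell_j^2$ in $\ell^2$, and that they are jointly $\ell_j^3$-Lipschitz in the norm $(\sum_I\sup_s\|\Gamma_I(s)\|_2^2)^{1/2}$. All this is clear for $j=0$.

Let $j\ge1$. The sequence $e^{j-1}$ has at most the Lipschitz constant of $y^{j-1}$. So $v^j$ and $y^j$ are $3\ell_{j-1}^3$-Lipschitz, and $3\ell_{j-1}^3\le\ell_j^{\delta/10}$. The speed of $\tilde\Gamma_I$ is at most $C(\ell_j/\ell_{j-1})\ell_{j-1}^2\le\ell_j^2$. The $\rho_I$ are jointly $C\ell_j^{3/2}$-Lipschitz, and hence so are the $\tilde\Gamma_I$. By \eqref{eq:D2},
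\begin{equation}\label{eq:score}
\chi_I\text{ is a $1$-Lipschitz function of }y^j|_I .
\end{equation}
So the $\Gamma_I$ have joint Lipschitz constant at most $C\ell_j^{3/2}+\ell_j^2\,\ell_j^{\delta/10}\le\ell_j^3$.

3. By the choice of $\kappa$, we have $\Delta_J(\rho_I,m^j)\le T_j(J)$ for $J\subseteq I$. If $s_I=1$, then $z=\rho_I$. Otherwise $\chi_I<2$, and $z$ equals $\rho_I$ to the left of some sub-block $\beta$ and $y^j$ to the right of it. Both inequalities now follow from \eqref{eq:D1}.
\end{proof}

Under the same assumption, \eqref{eq:mean} and \eqref{eq:sym} show that every sum occurring in $\Delta_J(y^j,m^j)$ has mean zero. Each is $C|J|^{1/2}\ell_j^{\delta/10}$-Lipschitz. By Bernstein's inequality, it suffices to test $C|J|$ values of $t$. So Lemma~\ref{l:conc} gives
\begin{equation}\label{eq:typ}
\PP\bigl(\Delta_J(y^j,m^j)>\ell_j^{\delta/4}|J|^{1/2}\bigr)\le|J|\exp(-\ell_j^{\delta/4})\qquad(J\subseteq[M]).
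\end{equation}

\subsection{Probabilistic Estimates}

Put $\pi_j=\exp(-\ell_{j-1}^{\delta/5})$ and $p_j=\ell_{j-1}^{\delta/10}$. For large $\ell_0$, both $\pi_j$ and $\pi_j^{1/p_j}$ are smaller than any prescribed negative power of $\ell_{j+1}$.

\begin{lemma}\label{l:prob}
For $1\le j\le j_*$, we have $(\mathrm A_j)$ as well as
\begin{gather}
\PP(\chi_I>\tfrac12)\le\pi_j\quad\text{for every $j$-block }I,\tag{B$_j$}\\
\EE\|e^j\|_2^2\le n\,\ell_{j+1}^{-20},\qquad\PP(\check e^j(t)\ne0)\le e^{-p_{j-1}}\quad\text{for every }t\in\T_M.\tag{C$_j$}
\end{gather}
\end{lemma}
\begin{proof}
The variable $\check y^0(t)$ is centred and $C$-Lipschitz. So we can choose $K_0$ such that $\EE\|e^0\|_2^2\le n\ell_1^{-20}$. For $j=0$, only this estimate and $B_0=\varnothing$ will be used. Now assume the assertions up to some $j\ge0$, and write $\ell=\ell_{j+1}$.

\emph{Proof of $(\mathrm A_{j+1})$.} We have $\PP(k\in B_j)\le\pi_j$ and $\EE|B_j|\le3n\ell^2\pi_j$. By \eqref{eq:mean}, this gives $\EE\|x^j\|_2^2\le Cn$ and
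\[
\|u\|_\infty\le C(\pi_j+\eta)\le C\ell^{-4},\qquad
\|u\|_1\le C\,\EE|B_j|+2\,\EE\|x^j\|_2\|e^j\|_2+\EE\|e^j\|_2^2\le Cn\ell^{-10}.
\]
The claim follows from Lemma~\ref{l:major} and $n\le M$.

\emph{Proof of $(\mathrm B_{j+1})$.} Let $I$ be a $(j+1)$-block. We first count its altered sub-blocks; there are none if $j=0$. For $j\ge1$, their number is at most $4F^2$, where
\[
F=\Bigl(\sum_{\beta\subset I}(\chi_\beta-\tfrac12)_+^2\Bigr)^{1/2}.
\]
By \eqref{eq:score}, $F$ is $\ell_j^{\delta/10}$-Lipschitz. By $(\mathrm B_j)$ and \eqref{eq:D1}, $\EE F^2\le C\ell\,\ell_j^2\pi_j\le1$. So Lemma~\ref{l:conc} shows that at most $\ell_j^{\delta/2}$ sub-blocks are altered, except with probability $\exp(-\ell_j^{\delta/4})$. By \eqref{eq:typ}, we have $\Delta_J(y^j,m^j)\le\ell_j^{\delta/4}|J|^{1/2}$ for all $J\subseteq I$, except with probability $\ell^3\exp(-\ell_j^{\delta/4})$. The two exceptional probabilities add up to less than $\pi_{j+1}$.

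Outside these events, every $J\subseteq I$ splits into at most $3\ell_j^{\delta/2}$ intervals, each of which lies in an altered sub-block or is disjoint from $B_j$. Lemma~\ref{l:det}(3) and \eqref{eq:D1} yield
\[
\Delta_J(x^j,m^j)\le C\ell_j^{\delta/2}\bigl(\ell_j^{\delta/4}|J|^{1/2}+\ell_{j-1}^\delta\ell_j^{1/2}\,\mathbf 1_{j\ge1}\bigr)\le C\ell_j^{-\delta/4}\,T_{j+1}(J).
\]
By $(\mathrm A_{j+1})$ and \eqref{eq:D2}, passing to $(y^{j+1},m^{j+1})$ adds at most $1$. Hence $\chi_I\le\frac12$.

\emph{Proof of $(\mathrm C_{j+1})$.} Write $y^{j+1}=(y^j-e^j)+z+z'$ with
\[
z=(x^j-y^j)+\ex_\eta(e^j),\qquad z'=\sqrt{w^{j+1}-u}\;\zeta^{j+1}.
\]
Since $|\check y^j-\check e^j|\le K_j$, we have
\begin{equation}\label{eq:exc}
|\check e^{j+1}|\le\bigl(|\check z+\check z'|-1/\ell_j\bigr)_+ .
\end{equation}
The sequence $z$ is centred and $3\ell_j^3$-Lipschitz, and $|\supp z|\le|B_j|+\eta^{-2}\|e^j\|_2^2$. Let $p=p_j$. Minkowski's inequality gives the first of the following estimates. The second follows from Lemma~\ref{l:conc}, $(\mathrm C_j)$ and $n\ge\ell^{22}$:
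\begin{align*}
\bigl\||B_j|^{1/2}\bigr\|_{L^p}&\le(3n\ell^2)^{1/2}\,\pi_j^{1/p}\le\sqrt n\,\ell^{-3},\\
\bigl\|\|e^j\|_2\bigr\|_{L^p}&\le\sqrt n\,\ell^{-10}+C\sqrt p\,\ell_j^{\delta/10}\le2\sqrt n\,\ell^{-10}.
\end{align*}
Thus $\||\supp z|^{1/2}\|_{L^p}\le2\sqrt n\,\ell^{-3}$. The variable $\check z'(t)$ is centred and $C\ell^{-3/2}$-Lipschitz by $(\mathrm A_{j+1})$. So Lemma~\ref{l:conc} gives
\[
\|\check z(t)+\check z'(t)\|_{L^p}\le C\sqrt p\,\bigl(\ell_j^3\ell^{-3}+\ell^{-3/2}\bigr)\le\ell^{-1}.
\]
From \eqref{eq:exc} we get $\PP(\check e^{j+1}(t)\ne0)\le(\ell_j/\ell)^p\le e^{-p}$. As $p\ge40Q$, we also get
\[
\EE|\check e^{j+1}(t)|^2\le\ell_j^{p-2}\ell^{-p}\le\ell^{-p/2}\le\ell_{j+2}^{-20}.
\]
Averaging over $t$ completes the induction.
\end{proof}

\subsection{Final Step}\label{ss:final}

\begin{proof}[Proof of Proposition~\ref{p:flat}]
From here on, constants may depend on the absolute number $\ell_0$. By the choice of $j_*$, each of $p_{j_*-1}$, $\log(1/\pi_{j_*})$ and $\ell_{j_*}^{\delta/4}$ is at least $(\log M)^{10}$. By Lemma~\ref{l:prob} and \eqref{eq:typ}, there is therefore a point of $\Omega$ at which
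\[
e^{j_*}=0,\qquad B_{j_*}=\varnothing,\qquad\Delta_J(y^{j_*},m^{j_*})\le\ell_{j_*}^{\delta/4}|J|^{1/2}\quad\text{for all }J\subseteq[M].
\]
Fix this point, and let $x=x^{j_*}=y^{j_*}$ and $m=m^{j_*}$. Assertion 1 holds because $e^{j_*}=0$ and $K_{j_*}\le K_0+1$. Assertion 2 is Lemma~\ref{l:det}(1). We now prove
\begin{equation}\label{eq:loc}
\Delta_J(x,m)\le CR^{1/2+\delta}\qquad\text{for }k_0\in S,\ J\subseteq[M]\cap[k_0-R,k_0+R].
\end{equation}
This is clear if $|J|\le\max(\ell_0,R^{1/2})$ or $|J|>\ell_{j_*}$. Otherwise $\ell_{j-1}<|J|\le\ell_j$ for some $1\le j\le j_*$, and $R\le\ell_j^2$. Then $J$ meets at most two $j$-blocks, and they are active. If $j\ge2$, all $(j-1)$-blocks meeting $J$ are active as well.

Call a bounded sequence on a block $I$ a \emph{splice} iff it equals $\rho_{I'}$ to the left of some index and $\rho_{I''}$ to the right of it, for blocks $I',I''\supseteq I$. If $I$ is an $i$-block, a splice $z$ satisfies
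\[
\Delta_{J'}(z,m^i)\le C|J'|^{1/2+\kappa}\qquad(J'\subseteq I),
\]
by Lemma~\ref{l:ref}, \eqref{eq:D1} and \eqref{eq:D2}. Restrictions of splices are splices. Moreover, for an $i$-block $I$ with $i\ge2$, the restriction of a value of $\Gamma_I$ to a sub-block $\beta$ is a splice or is within $\ell_i^{-3/2}$ of a value of $\Gamma_\beta$, in the supremum norm.

Descend from stage $j_*$ to a $j$-block $I$ meeting $J$. We find that $x|_I$ is within $\sum_{i>j}\ell_i^{-3/2}$ of a splice or of a value $z$ of $\Gamma_I$. By \eqref{eq:D2}, this error and the change from $m$ to $m^j$ affect $\Delta_{J\cap I}$ by at most $C$. For a splice we are done. For $z$, Lemma~\ref{l:det}(3) gives
\[
\Delta_{J\cap I}(z,m^j)\le C|J|^{1/2+\delta}+\Delta_{J\cap\beta}(z,m^j).
\]
The last term is bounded if $j=1$, and it vanishes if $\beta$ misses $J$. Otherwise $\beta$ is active, and $z|_\beta$ is a splice or is within $\ell_j^{-3/2}$ of a value of $\Gamma_\beta$. The estimate for splices and Lemma~\ref{l:det}(3) then bound that term by $C\ell_{j-1}^{1/2+\delta}\le C|J|^{1/2+\delta}$. This proves \eqref{eq:loc}, and with it assertion 3.

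Finally, sum by parts on the sets $R\le|k-k_0|<2R$, for $R=1,2,4,\dots$ By \eqref{eq:loc}, we get $|\Hil(|x|^2-m)(k_0)|\le C\sum_RR^{\delta-1/2}\le C$. Since $\Hil m$ is bounded on $[M/8,7M/8]$ by the estimates $(\mathrm A_j)$, assertion 4 follows.
\end{proof}

\section{Special Paths}\label{s:spec}

We use Bohr's inequality \cite{Bo}: if a trigonometric polynomial $G$ has no frequencies in $(-R,R)$, then its primitive of mean zero is bounded by $\frac{\pi}{2R}\|G\|_\infty$.

\subsection{Linearization}

\begin{lemma}\label{l:born}
Let $f(t)=\sum_kb_ke^{ikt}$ be a trigonometric polynomial with $\|b\|_\infty\le K$ and $|\Hil(|b|^2)(0)|\le K$. Assume $D_J(b)\le KR^{1/2+\delta}$ for all $R\ge1$ and $J\subseteq[-R,R]$. For $0<\eps\le1$, let
\[
\dot W=\eps\begin{pmatrix}0&f\\-\bar f&0\end{pmatrix}W,\qquad W(0)=\mathbf 1 .
\]
Then $|W(2\pi)_{12}-2\pi\eps b_0|\le C\eps^2$, where $C$ depends on $K$ only.
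\end{lemma}
\begin{proof}
Let $X$ be a primitive of $f$. For $s<t$ with $h=t-s\le2\pi$, we first show
\begin{equation}\label{eq:rough}
|X(t)-X(s)|\le Ch^{2/5},\qquad\Bigl|\int_s^t\overline{(X(u)-X(s))}\,f(u)\,\dd u\Bigr|\le Ch^{4/5}.
\end{equation}
Put $\mu=\frac12-\delta$. For $R=1,2,4,\dots$, let $f_R$ be the part of $f$ with $R\le|k|<2R$, and let $F_R$ be its primitive of mean zero. Then $\|f_R\|_\infty\le CR^{1-\mu}$ and $\|F_R\|_\infty\le CR^{-\mu}$. So $Y=\sum_{R>1/h}F_R$ is bounded by $Ch^\mu$, and the derivative of $X-Y$ is bounded by $Ch^{\mu-1}$. This gives the first estimate. After an integration by parts, it also shows that the integral in \eqref{eq:rough} equals
\[
\sum_{R,R'>1/h}\int_s^t\bar F_Rf_{R'}\ +\ O(h^{2\mu}).
\]
Let $G=\bar F_Rf_{R'}$. There are three contributions.
\begin{itemize}
\item If $R$ and $R'$ differ by a factor of at least $4$, all frequencies of $G$ have modulus at least $\max(R,R')/2$. By Bohr's inequality, $|\int_s^tG|\le C(RR')^{-\mu}$. These terms add up to $O(h^{2\mu})$.
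\item In the remaining cases, $\|G\|_\infty\le CR^{2\delta}$. The Fourier coefficient $\hat G(\nu)$ is the sum of $i\,b_{k+\nu}\bar b_k/k$ over at most four intervals on which $R\le|k|<2R$. Summation by parts gives $|\hat G(\nu)|\le C|\nu|R^{\delta-1/2}$ for $\nu\ne0$. We use this for $|\nu|\le R^{1/3}$, and the inequalities of Cauchy--Schwarz and Bessel for larger $|\nu|$. The result is $\sum_{\nu\ne0}|\hat G(\nu)/\nu|\le CR^{2\delta-1/6}$. Hence
\[
\Bigl|\int_s^t(G-\hat G(0))\Bigr|\le C\min\bigl(hR^{2\delta},R^{2\delta-1/6}\bigr).
\]
These terms add up to $O(h^{1-12\delta})$.
\item The constants $\hat G(0)$ vanish unless $R=R'$. They add up to $i\sum_{|k|\ge R_0}|b_k|^2/k$, where $R_0\le\max(1,2/h)$. By the assumption on $\Hil(|b|^2)(0)$, they contribute $O(h(1+|\log h|))$.
\end{itemize}
This proves \eqref{eq:rough}.

The rest is the usual bisection argument \cite{Ly,Da}. Write the equation as $\dot W=\eps\dot ZW$. Put $W_{st}=W(t)W(s)^{-1}$, $Z_{st}=Z(t)-Z(s)$ and
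\[
U_{st}=\mathbf1+\eps Z_{st}+\eps^2\int_s^t\dot Z(u)Z_{su}\,\dd u .
\]
For $s<u<t$, the terms of order at most two in $U_{ut}U_{su}-U_{st}$ cancel. By \eqref{eq:rough}, this difference is therefore $O(\eps^3h^{6/5})$. Also, $\|U_{st}\|\le1+Ch^{2/5}$, and $W_{st}$ is unitary. Let $r_i$ be the maximum of $\|W_{st}-U_{st}\|$ over intervals of length $2\pi2^{-i}$. The identity
\[
W_{st}-U_{st}=W_{ut}(W_{su}-U_{su})+(W_{ut}-U_{ut})U_{su}+(U_{ut}U_{su}-U_{st})
\]
gives $r_i\le2(1+C2^{-2i/5})r_{i+1}+C\eps^32^{-6i/5}$. Since $f$ is smooth, $2^ir_i\to0$. Iterating, we obtain $r_0\le C\eps^3$. As $Z_{0,2\pi}$ has upper right entry $2\pi b_0$, the lemma follows.
\end{proof}

\subsection{Planar Paths with Prescribed Resonances}

For the rest of this section, let $\frac12\le\alpha<1$ and $d=2-2\alpha$. ``Thin'' means $d$-thin.

\begin{proposition}\label{p:path}
Let $M_1\ge M_0$ be a power of two and $\mathcal M=\{16^iM_1:i\ge0\}$. Let $S\subseteq2\N$ be thin, and let
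\[
E\subseteq(16\Z+2)\cap\bigcup_{M\in\mathcal M}[M/4,M/2)\qquad\text{with}\qquad E^+:=E\cup(E+2)\subseteq S .
\]
Then there are a $C^{1,\alpha}$ path $\gamma$ and a number $\lambda>0$ such that $\phi(c)=|h_\gamma(c)_{12}|$ is even, lies in $\id_d$, and satisfies
\[
\max\bigl(\phi(\tfrac k2),\phi(\tfrac k2+1)\bigr)\ge2\lambda\quad(k\in E),\qquad\phi(\tfrac k2)\le\lambda\quad(k\in S\setminus E^+).
\]
\end{proposition}
\begin{proof}
Choose $C_S\ge1$ with $|S\cap[M]|\le C_SM^d$ for all $M$. For $M\in\mathcal M$, apply Proposition~\ref{p:flat} to $S\cap[M]$ and $E\cap[M/4,M/2)$, with $n=\min(M,C_SM^d)$. Call the result $x^M$. If $E\cap[M/4,M/2)$ is empty, take $x^M=0$ instead. Fix a smooth $\psi:\R\to[0,1]$ that is supported in $[\frac18,\frac78]$ and equals $1$ on $[\frac14,\frac34]$. Put
\[
a_k=\sum_{M\in\mathcal M}\psi(k/M)\,x^M_k,\qquad a_{-k}=\bar a_k\qquad(k\ge0).
\]
The summands have disjoint supports. We call them, and their mirror images, the \emph{pieces} of $a$.

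\emph{The path.} Let $P_M(t)=\sum_k\psi(k/M)x^M_ke^{ikt}$ and $\Psi(t)=\sum_k\psi(k/M)e^{ikt}$. Then
\[
P_M(t)=\frac1M\sum_{s\in\T_M}\Psi(t-s)\sum_kx^M_ke^{iks},\qquad|\Psi(t)|\le\frac{CM}{(1+M|t|)^2}\quad(|t|\le\pi).
\]
So $\|P_M\|_\infty\le C\sqrt n=O(M^{1-\alpha})$. By Bohr's inequality, $|\int_s^tP_M|=O(\min(|t-s|M^{1-\alpha},M^{-\alpha}))$. It follows that, for $0<\eps\le1$, the series
\[
\theta(t)=4\eps\sum_{M\in\mathcal M}\re\int_0^tP_M
\]
converges uniformly to an $\alpha$-H\"older function with $\theta(0)=\theta(2\pi)=0$. Let $\gamma$ have tangent $(\sin\theta,0,\cos\theta)$ on $[0,2\pi]$. Then $V$ is real, so $h_\gamma(-c)=\overline{h_\gamma(c)}$ and $\phi$ is even. Moreover, $V(0)=V(2\pi)=\tau_3$. If $d<1$, the matrix $h^\infty$ of Proposition~\ref{p:upper} is therefore diagonal, and $\phi\in\id_d$. For $d=1$, this membership is trivial.

\emph{The equation.} Parallel transports converge when the tangents converge uniformly. So it suffices to estimate them for the partial sums of $\theta$, with uniform constants. We thus assume that only finitely many $x^M$ are nonzero. Let $k_0\in S$ and $c=k_0/2$. The substitution $g_c=e^{-i\theta\tau_2/2}e^{ict\tau_3}W$ turns \eqref{eq:ode} into the equation of Lemma~\ref{l:born}, with $b_k=a_{k_0+k}$. Also, $\phi(c)=|W(2\pi)_{12}|$. We check the hypotheses of that lemma with an absolute constant $K$.

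Let $J\subseteq[k_0-R,k_0+R]$. By summation by parts, assertion 3 of Proposition~\ref{p:flat} persists after multiplication by $\psi(k/M)$. So a piece with $M\le8R$ contributes at most $CM^{1/2+\delta}$ to $D_J(a)$. At most one piece with $M>8R$ meets $J$. It lies on the positive axis and has $k_0\in[M]$, so it contributes at most $CR^{1/2+\delta}$. Each junction between pieces costs at most $C$, as in \eqref{eq:D1}. Altogether, $D_J(a)\le CR^{1/2+\delta}$.

Next consider $\Hil(|a|^2)(k_0)$. If $k_0\notin[M/16,M]$, the two pieces of scale $M$ together contribute
\[
\Bigl|\sum_k\psi(k/M)^2|x^M_k|^2\,\frac{2k_0}{k^2-k_0^2}\Bigr|\le C\min\Bigl(\frac{k_0}M,\frac M{k_0}\Bigr),
\]
which is summable over $\mathcal M$. At most two scales remain. For these, the negative piece contributes $O(1)$. As $\psi^2$ is Lipschitz, the positive piece contributes $\psi(k_0/M)^2\,\Hil(|x^M|^2)(k_0)+O(1)$. This is bounded by assertion 4 of Proposition~\ref{p:flat}.

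Now Lemma~\ref{l:born} gives $\bigl|\phi(k_0/2)-2\pi\eps|a_{k_0}|\bigr|\le C\eps^2$ for all $k_0\in S$. By assertion 2 of Proposition~\ref{p:flat}, the claim holds with $\lambda=2\pi\eps/3$ for small $\eps$.
\end{proof}

\subsection{Generating the Ideal}

\begin{lemma}\label{l:ind}
Let $\Lambda=8\Z+1$. For every thin $T\subseteq\Lambda$, some $f\in\alg_\alpha$ satisfies $f|_\Lambda=\mathbf 1_T$.
\end{lemma}
\begin{proof}
We may split $T$ into finitely many parts. Finite parts are covered by $C_0(\R)\subseteq\alg_\alpha$. The map $c\mapsto2-c$ preserves $\Lambda$ and $\alg_\alpha$, so we may assume $T\subseteq\N$. Four choices of $M_1$ cover all large integers. So we may assume that $E=2T$ is as in Proposition~\ref{p:path}.

Apply that proposition with $S=E^+$. The function $\max(\phi(c),\phi(c+1))$ lies in $\alg_\alpha\cap\id_d$, by Lemma~\ref{l:first}. Compose it with a continuous function that is $0$ on $[0,\lambda]$ and $1$ on $[2\lambda,\infty)$. This gives $f_1\in\alg_\alpha$ such that $f_1=1$ on $T$ and the set $T'=\{c\in\Lambda:f_1(c)\ne0\}$ is thin.

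Now apply the proposition again, with the same $E$ and with $S=\{|2c|,|2c+2|:c\in T'\}$. Form $f_2$ from the new path in the same way. Then $f_2=1$ on $T$. For $c\in T'\setminus T$, neither $|2c|$ nor $|2c+2|$ is in $E^+$. This is clear for $c>0$, and for $c<0$ these numbers are $14$ and $12$ modulo $16$. Since $\phi$ is even, $f_2(c)=0$. So $f=f_1f_2$ has the required property.
\end{proof}

\begin{proposition}\label{p:lower}
For $\frac12\le\alpha<1$, we have $\id_{2-2\alpha}\subseteq\alg_\alpha$.
\end{proposition}
\begin{proof}
Let $f\in\id_d$ and $\eps>0$. On $\Lambda$, the function $f$ is a uniform limit of linear combinations of indicator functions of thin sets. The same is true for its translates. By Lemmata~\ref{l:ind} and \ref{l:first}, for each $s\in\R$ there is thus $f_s\in\alg_\alpha$ with $|f-f_s|<\eps$ on $s+\Lambda$. By uniform continuity, $|f-f_s|<2\eps$ on an $8$-periodic open neighbourhood of $s+\Lambda$. Finitely many of these neighbourhoods cover $\R$. Take a subordinate partition of unity $(\omega_s)$ by continuous $8$-periodic functions. These lie in $\alg_\alpha$, so $\sum\omega_sf_s\in\alg_\alpha$, and this sum is within $2\eps$ of $f$.
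\end{proof}

\section{The Configuration Spaces}\label{s:conf}

\subsection{Main Result}

The Samuel compactification of $\R$ is $\mathcal U=\spec\UC$. Let $\pi:\mathcal U\to\rb$ be the canonical surjection, and let $\mathcal U_d\subseteq\mathcal U$ be the union of the closures of all $d$-thin subsets of $\R$. Note that $\mathcal U_0=\R$.

\begin{theorem}\label{thm:main}
For every $\alpha\in[0,1]$, the restrictions to the homogeneous isotropic connections of the parallel transports along piecewise $C^{1,\alpha}$ paths generate the $C^*$-algebra
\[
\alg_\alpha=\AP+\id_{2-2\alpha}.
\]
\begin{enumerate}
\item Every class of paths between the piecewise analytic and the piecewise $C^{1,1}$ ones gives $\AP+C_0(\R)$, with spectrum $\R\sqcup\rb$.
\item For $\frac12<\alpha\le1$, the sum is direct, the algebras are pairwise different, and
\[
\spec\alg_\alpha=\mathcal U_{2-2\alpha}\sqcup\rb .
\]
This space carries the quotient topology obtained from $\mathcal U$ by collapsing each fibre of $\pi|_{\mathcal U\setminus\mathcal U_{2-2\alpha}}$ to a point.
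\item Every class of paths between the piecewise $C^{1,1/2}$ and the rectifiable ones gives $\UC$, with spectrum $\mathcal U$.
\end{enumerate}
\end{theorem}
\begin{proof}
The inclusion ``$\subseteq$'' follows from Proposition~\ref{p:upper} and Lemma~\ref{l:ideal} for $\alpha>\frac12$, and from Lemma~\ref{l:first} otherwise. The reverse inclusion is Lemma~\ref{l:first} for $\alpha=1$, and follows from it and Proposition~\ref{p:lower} for $\frac12\le\alpha<1$. For smaller $\alpha$, use $\alg_\alpha\supseteq\alg_{1/2}=\UC$. Assertions 1 and 3 follow, since analytic paths generate \eqref{eq:F} and rectifiable paths have Lipschitz $h_\gamma$.

Let $d=2-2\alpha<1$. If $T$ is $d$-thin, then $(1-\operatorname{dist}(\cdot,T))_+$ is in $\id_d$ and equals $1$ on $T$. Conversely, a point of $\mathcal U$ at which some $f\in\id_d$ does not vanish is in the closure of a set $\{|f|>\eps\}$. So $\mathcal U_d$ is open and $\id_d=C_0(\mathcal U_d)$. Hence $\alg_\alpha$ separates each point of $\mathcal U_d$ from all other points of $\mathcal U$. On $\mathcal U\setminus\mathcal U_d$, it separates the same points as $\pi$. Finally, $\pi$ maps this compact set onto $\rb$, because $\AP\cap\id_d=0$. The other claims of assertion 2 are in Lemma~\ref{l:ideal}.
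\end{proof}

\subsection{Embeddings and Measures}

Let $\overline{\mathcal A}_\alpha$ be the quantum configuration space of the full theory for piecewise $C^{1,\alpha}$ paths. The criterion of \cite[Section 2]{F} says that $\sigma$ extends to a continuous map $\spec\alg_{\alpha'}\to\overline{\mathcal A}_\alpha$ iff $\alg_\alpha\subseteq\alg_{\alpha'}$, and that the extension is injective iff the two algebras are equal. So Theorem~\ref{thm:main} gives:

\begin{corollary}
The continuous extension exists iff $\alpha'\le\max(\alpha,\frac12)$. It is an embedding iff $\alpha=\alpha'$ or $\alpha,\alpha'\le\frac12$. Moreover, $\sigma$ extends to an embedding of $\R\sqcup\rb$ into the theory based on immersed $C^k$ paths iff $k\ge2$.
\end{corollary}

Hanusch \cite{H} proved that $\R\sqcup\rb$ carries exactly one Radon probability measure that is invariant under the translations of $\R$. This property marks the same threshold.

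\begin{corollary}
$\spec\alg_\alpha$ has a unique translation invariant Radon probability measure iff $\alpha=1$.
\end{corollary}
\begin{proof}
Let $\alpha<1$ and $T=\bigcup_{j\ge1}[2^j,2^j+j]$. Then $f=(1-\operatorname{dist}(\cdot,T))_+$ lies in $\alg_\alpha$. Weak-$*$ limit points of the averages over $[2^j,2^j+j]$, and of those over $[-j,0]$, are invariant states. They assign the values $1$ and $0$ to $f$, respectively.
\end{proof}

\subsection{Curved Models}

In the spherical and hyperbolic models, the isotropic connections form a line $A_0+ce$, where $A_0$ is the spin connection and $e$ is the invariant coframe. Neither the curvature nor the symmetry matters for the algebra.

\begin{proposition}
Let $A_0$ and $e$ be smooth $\mathfrak{su}(2)$-valued one-forms on a three-manifold $\Sigma$, with $e$ an isomorphism on each tangent space. The parallel transports of $A_0+ce$ along piecewise immersed $C^{1,\alpha}$ paths in $\Sigma$, as functions of $c$, generate $\alg_\alpha$. If all data are analytic, then piecewise analytic paths generate $\AP+C_0(\R)$.
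\end{proposition}
\begin{proof}
Given a path $\gamma$ in $\Sigma$, define $u$ and a path $\tilde\gamma$ in $\R^3$ by
\[
\dot u=-A_0(\dot\gamma)\,u,\qquad u(0)=\mathbf1,\qquad A_*(\dot{\tilde\gamma})=u^{-1}e(\dot\gamma)\,u .
\]
Then $\tilde\gamma$ is as regular as $\gamma$. The parallel transport of $A_0+ce$ along $\gamma$ is $u(L)h_{\tilde\gamma}(c)$, and $u(L)$ does not depend on $c$. Conversely, given $\tilde\gamma$, these relations are an ordinary differential equation for $(\gamma,u)$. Starting at a fixed point of $\Sigma$, it has a solution of the same regularity as long as the length of $\tilde\gamma$ stays below a fixed bound. Every path in $\R^3$ is a product of such short paths.
\end{proof}

\section{Conclusions}

We end with three comments on the scope of the result.
\begin{itemize}
\item All H\"older exponents are covered, but we have not treated other moduli of continuity. Near the exponent $\frac12$, the limit $\lambda$ in the proof of Proposition~\ref{p:upper} is then no longer guaranteed to exist, and slowly varying phases may have to be added to the algebra.
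\item Our paths are piecewise immersed. A smooth parametrization whose velocity vanishes may describe a path with infinitely many corners. Such paths are covered only in assertion 3 of Theorem~\ref{thm:main}.
\item The method uses that the connections form a line. It does not determine the algebra of the anisotropic models, a problem raised in \cite{F} and again in \cite{EHT}.
\end{itemize}

\appendix

\section{Majorants with Bounded Hilbert Transform}

The proof uses an analytic cut-off of a kind familiar from Hardy space theory, compare \cite{Bou}.

\begin{proof}[Proof of Lemma~\ref{l:major}]
We may assume $\|u\|_\infty=1$. On the closed upper half-plane, put
\[
F(z)=\sum_k\frac{i|u_k|}{z+i-k},\qquad G=\frac F{1+F}.
\]
Then $\re F\ge0$, so $G$ is holomorphic with $|G|\le1$ and $\re G\ge\re F/(1+\re F)$. On $[k,k+1]$ we have $\re F\ge|u_k|/2$, and hence $\re G\ge|u_k|/3$. As $G-F=O(|z|^{-2})$, Cauchy's theorem gives $\int_\R\re G=\int_\R\re F=\pi\|u\|_1$. So
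\[
w_k=3\int_k^{k+1}\re G(s)\,\dd s\qquad(k\in\Z)
\]
satisfies $|u|\le w\le3$ and $\|w\|_1=3\pi\|u\|_1$. The Schwarz formula gives
\[
\int_\R\frac{\re G(s)}{s-k_0-i}\,\dd s=\pi iG(k_0+i).
\]
For $s\in[k,k+1]$, the kernel differs from $\mathbf1_{k\ne k_0}/(k-k_0)$ by at most $C/(1+(k-k_0)^2)$. Therefore $|\Hil w|\le C$. Restricting $w$ to $[M]$ changes $\Hil w$ on $[M/8,7M/8]$ by at most $8\|w\|_1/M$.
\end{proof}

\section{Sequences with Cancellation on All Scales}

\begin{proof}[Proof of Lemma~\ref{l:ref}]
Extend $m$ by zero. Put $L_i=2^{2^i}$, and call the intervals $[qL_i,(q+1)L_i)$, $q\in\Z$, cells of level $i$. Starting from $r=\sqrt m$, we arrange for $i=1,2,\dots$ in turn that
\begin{equation}\label{eq:cell}
\Delta_J(r,m)\le b_i\,(|J|+L_{i-1})^{1/2}\quad\text{for every $J$ inside a cell of level }i.
\end{equation}
For $i=1$, this holds with $b_1=C$.

Given \eqref{eq:cell} for $i$, apply independent uniformly distributed rotations to the cells of level $i$ inside one cell of level $i+1$. This preserves all earlier estimates. Fix an interval $J$ in the large cell, and reveal the rotations from left to right. Assign each product $r_{k+\nu}\bar r_k$ to the cell containing $k+\nu$. For each cell, at most $\nu$ of its products involve an earlier cell. So each of the sums in $D_J(r)$, the quadratic ones divided by $\nu$, consists of at most $|J|/L_i+2$ martingale differences of size at most $Cb_iL_i^{1/2}$.

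Only $O(L_{i+1}^3)$ choices of $J$ and of $\nu$ or $t$ need to be tested. By Azuma's inequality, some choice of rotations therefore gives \eqref{eq:cell} for $i+1$, with $b_{i+1}=Cb_i\sqrt{\log L_{i+1}}$. We stop when one cell contains $[M]$ and has length at least $M$.

We have $\log b_i=O(i^2)$, so $b_i\le CL_{i-1}^\kappa$. An interval with $L_{i-1}<|J|\le L_i$ meets at most two cells of level $i$. The claim follows from \eqref{eq:cell} and \eqref{eq:D1}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BS} J.~C. Baez and S. Sawin: Functional integration on spaces of connections. \emph{J. Funct. Anal.} \textbf{150} (1997) 1--26.
\bibitem{Bo} H. Bohr: Ein allgemeiner Satz \"uber die Integration eines trigonometrischen Polynoms. \emph{Prace Mat.-Fiz.} \textbf{43} (1935) 273--288.
\bibitem{BK} M. Bojowald and H.~A. Kastrup: Symmetry reduction for quantized diffeomorphism-invariant theories of connections. \emph{Class. Quantum Grav.} \textbf{17} (2000) 3009--3043.
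\bibitem{Bou} J. Bourgain: New Banach space properties of the disc algebra and $H^\infty$. \emph{Acta Math.} \textbf{152} (1984) 1--48.
\bibitem{BF} J. Brunnemann and Ch. Fleischhack: On the configuration spaces of homogeneous loop quantum cosmology and loop quantum gravity. arXiv:0709.1621.
\bibitem{BrK} J. Brunnemann and T.~A. Koslowski: Symmetry reduction of loop quantum gravity. arXiv:1012.0053.
\bibitem{Da} A.~M. Davie: Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008), abm009.
\bibitem{E} J. Engle: Embedding loop quantum cosmology without piecewise linearity. arXiv:1301.6210.
\bibitem{EHT} J. Engle, M. Hanusch and Th. Thiemann: Uniqueness of the representation in homogeneous isotropic LQC. arXiv:1609.03548.
\bibitem{Fhyph} Ch. Fleischhack: Hyphs and the Ashtekar--Lewandowski measure. \emph{J. Geom. Phys.} \textbf{45} (2003) 231--251.
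\bibitem{F} Ch. Fleischhack: Loop quantization and symmetry: configuration spaces. arXiv:1010.0449.
\bibitem{Fkin} Ch. Fleischhack: Kinematical foundations of loop quantum cosmology. arXiv:1505.04400.
\bibitem{HL} B. Hambly and T. Lyons: Uniqueness for the signature of a path of bounded variation and the reduced path group. \emph{Ann. of Math.} \textbf{171} (2010) 109--167.
\bibitem{H} M. Hanusch: Uniqueness of measures in loop quantum cosmology. arXiv:1502.07789.
\bibitem{Kato} T. Kato: On the adiabatic theorem of quantum mechanics. \emph{J. Phys. Soc. Japan} \textbf{5} (1950) 435--439.
\bibitem{dLKK} K. de Leeuw, J.-P. Kahane and Y. Katznelson: Sur les coefficients de Fourier des fonctions continues. \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{285} (1977) 1001--1003.
\bibitem{Ly} T. Lyons: Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana} \textbf{14} (1998) 215--310.
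\bibitem{LX} T. Lyons and W. Xu: Hyperbolic development and inversion of signature. \emph{J. Funct. Anal.} \textbf{272} (2017) 2933--2955.
\bibitem{MT} R.~A. Moser and G. Tardos: A constructive proof of the general Lov\'asz local lemma. \emph{J. ACM} \textbf{57} (2010), Article 11.
\bibitem{Pi} G. Pisier: Probabilistic methods in the geometry of Banach spaces. In: \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.
\bibitem{Sp} J. Spencer: Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.} \textbf{289} (1985) 679--706.
\end{thebibliography}

\end{document}
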